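\documentclass[12pt]{amsart}

\newcommand{\Tet}{\mathrm{Tet}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Normal Coordinates and the Turaev-Viro Sum]{Normal Coordinates and the
Turaev-Viro Sum Away from Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Frohman and Kania-Bartoszynska determined how the Turaev-Viro state sum of an
efficiently triangulated three-manifold converges when its parameter lies
between $0$ and $1$. This paper gives a short proof of their theorem, in all
three cases and with arbitrary curves on the boundary. Once the tetrahedral
coefficients are multiplied out, the terms of the sum are indexed by solutions
of the normal surface matching equations. One comparison with a product of
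geometric series and theta series then suffices. The constants in two cases of
the original statement are corrected.
\end{abstract}
\maketitle

\section{Introduction}
This paper gives a short proof of the convergence theorem of Frohman and
Kania-Bartoszynska \cite{FK}. They took the state sum of Turaev and Viro
\cite{TV}, which is finite at a root of unity, and evaluated it at $0<t<1$,
where it has infinitely many terms. For a three-manifold $M$ with connected
boundary and an efficient ideal triangulation, they showed that the sum
converges absolutely if $\chi(M)<0$, and that its partial sums converge after
rescaling if $\chi(M)$ is $0$ or $1$. Their proof first bounds the
$6j$-symbols and finds their limits by a unimodality argument. It then divides
the surfaces carried by the dual spine into sectors and studies the level sets
of a piecewise quadratic function, which requires control of spheres that are
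not normal.

The idea here is to leave the tetrahedral coefficients unsummed. Their
summation index counts normal triangles and quadrilaterals, so the expanded
state sum runs over all nonnegative integer solutions of the matching
equations. Up to a bounded factor, each term is $t$ raised to a linear form
plus a quadratic form with nonnegative coefficients. The theorem can be read
off from this. We need no bound or limit for a $6j$-symbol, no sectors, no
count of level sets, and no topology of surfaces that are not normal.

Several ingredients come from earlier work. Peeling off copies of the boundary,
superadditivity of the exponent, and the use of irreducible solutions all
appear in \cite{FK}. Reading the summation index as a number of cycles goes
back to the chromatic evaluation of spin networks; see \cite{KL}. The closest
argument is that of Garoufalidis, Hodgson, Hoffman and Rubinstein \cite{GHHR}
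for the 3D-index of a manifold with torus boundary. They express the degree of
a term through the Euler characteristic and the number of double arcs of a
singular normal surface, and deduce convergence; see also Garoufalidis and Yu
\cite{GY}. Proposition \ref{summable} below is that argument in our setting.
Garoufalidis and van der Veen \cite{GV} rederived the limit of the
$6j$-symbols as a power series and identified the case $\chi(M)=0$ with the
3D-index, quoting the convergence theorem from \cite{FK}. What we add is the
observation that the argument applies term by term to the Turaev-Viro sum
itself, before any limit is taken and for boundary of any genus.

Two of the limiting values in the arXiv version of \cite{FK} are incorrect,
because a copy of the boundary raises the colors by two rather than by one. The
correction for $\chi(M)=0$ is already in \cite{GV}. We prove the corrected
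formulas, which imply every convergence claim of the original statement, and we
give examples where the original values fail.

Section \ref{prel} recalls the special functions and the state sum. Section
\ref{details} interprets a single summand of a tetrahedral coefficient and
finds its size. Section \ref{states} contains the one summability estimate, and
Section \ref{sums} deduces the theorem.

\section{Preliminaries}\label{prel}
\subsection{Special Functions}
Our conventions are those of \cite{FK,KL}. Fix $0<t<1$, let $q=t^4$, and let
$\N=\{0,1,2,\dots\}$. Put
\[
[n]=\frac{t^{2n}-t^{-2n}}{t^2-t^{-2}},\qquad [n]!=\prod_{i=1}^n[i],\qquad
(q;q)_n=\prod_{i=1}^n(1-q^i).
\]
The numbers $(q;q)_n$ decrease from $1$ to a positive limit $(q;q)_\infty$, and
\begin{equation}\label{fact}
[n]!=t^{-n(n-1)}\frac{(q;q)_n}{(1-q)^n}.
\end{equation}

A triple $(a,b,c)$ is {\em admissible} if it equals
$(y_1+y_3,\,y_1+y_2,\,y_2+y_3)$ for some $y_i\in\N$, called its {\em strand
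numbers}. With $A=(a+b+c)/2=y_1+y_2+y_3$, let
\begin{equation}\label{theta}
\Delta_u=(-1)^u\frac{[u+1]!}{[u]!},\qquad
\theta(a,b,c)=(-1)^A\frac{[A+1]!\,[y_1]!\,[y_2]!\,[y_3]!}{[a]!\,[b]!\,[c]!}.
\end{equation}

A {\em tetrahedral net} is a complete graph with four {\em nodes} and six
{\em arcs}. A {\em corner} is a pair of arcs at a node. The net has seven
cycles: three {\em quads} of length four, and four {\em triangles}, numbered so
that the $j$th triangle misses the $j$th node. A labeling of the arcs by
numbers $u\in\N$ is admissible if the triple at each node is. Each of the twelve
corners then has a strand number $y$, the one common to its two labels. Let
$A_j$ be half the sum of the labels at the $j$th node, and $B_i$ half the sum of
the labels on the $i$th quad. The {\em tetrahedral coefficient} of the labeling
is
\begin{equation}\label{tet}
\Tet=\sum_{s=\max A_j}^{\min B_i}
\frac{\prod_{\text{corners}}[y]!}{\prod_{\text{arcs}}[u]!}\cdot
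\frac{(-1)^s\,[s+1]!}{\prod_{j=1}^4[s-A_j]!\,\prod_{i=1}^3[B_i-s]!}.
\end{equation}

\subsection{Spines and Efficient Triangulations}
Throughout, $M$ is a compact three-manifold with non-empty connected boundary,
$T$ is an ideal triangulation of $M$, and $S$ is the dual spine. The vertex
link of $T$ is a normal surface parallel to $\partial M$. We assume that $T$ is
efficient in the following sense.

\begin{definition}\label{eff}
The triangulation $T$ is {\bf efficient} if every connected closed normal
surface other than the vertex link has negative Euler characteristic.
\end{definition}

The definition in \cite{FK} mentions only spheres and tori. For orientable $M$
the two definitions agree: a normal projective plane or Klein bottle is
one-sided, so its double would be a normal sphere or torus with even
coordinates, and hence not the vertex link. For non-orientable $M$, the form
above is the one used in the proof in \cite{FK}, and Remark \ref{needed} shows
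that it is needed.

Let $C$ be a possibly empty system of disjoint simple closed curves in
$\partial M$. The {\em augmented spine} $S(C)$ is the union of $S$ with the
annuli $C\times[0,1)$ in $M-S\cong\partial M\times[0,1)$. These are attached to
$S$ along curves in general position. There is a new vertex wherever an
attaching curve crosses an edge of $S$, and at each double point of the
attaching curves. The faces of $S(C)$ are the {\em annuli} and the {\em inner
faces}, which are the pieces into which the faces of $S$ are cut. We do not
count the curves of $C$ as edges. The link of each vertex is a tetrahedral net,
whose nodes come from edges and whose arcs come from faces. Write $\chi(f)$ and
$\chi(e)$ for the Euler characteristics of an open face $f$ and an open edge
$e$.

An {\em admissible coloring} $F$ gives each face a color $u_f\in\N$, so that the
annuli have color $1$ and the triple $(a_e,b_e,c_e)$ along each edge is
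admissible. In \cite{FK} these colorings are viewed as spinal surfaces. Let
$\cS(C)$ be the set of all of them. The {\em contribution} of $F$ is
\begin{equation}\label{E}
E(F)=\frac{\prod_f\Delta_{u_f}^{\chi(f)}\prod_v\Tet_v}
{\prod_e\theta(a_e,b_e,c_e)^{\chi(e)}},
\end{equation}
where $\Tet_v$ is the tetrahedral coefficient of the labeled net at $v$.

Adding $2k$ to the color of every inner face gives an admissible coloring
$F+k\partial M$. Let $\cS_0(C)$ consist of the {\em $0$-peelable} colorings,
those not of the form $F'+\partial M$. Every admissible coloring is
$F+k\partial M$ for a unique $F\in\cS_0(C)$ and $k\in\N$. Let $|F|$ be the
largest color of $F$. It occurs on an inner face, since the two colors beside an
annulus differ by one. Hence $|F+k\partial M|=|F|+2k$.

\section{Tetrahedral Coefficient Details}\label{details}
\subsection{The summands count cycles}
Take $\alpha_j$ copies of the $j$th triangle and $\beta_i$ copies of the $i$th
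quad in a tetrahedral net, and label each arc by the number of these cycles that
run along it. This labeling is admissible, and the strand number at a corner is
the number of cycles that turn that corner. We call $(\alpha,\beta)\in\N^7$ a
{\em decomposition} of the labeling.

\begin{prop}\label{cycles}
The summands of \eqref{tet} correspond bijectively to the decompositions of the
labeling, by $\alpha_j=s-A_j$ and $\beta_i=B_i-s$. Under this correspondence $s$
is the total number of cycles.
\end{prop}

\proof Suppose a decomposition has $s$ cycles. Every cycle except the $j$th
triangle passes through the $j$th node, so $A_j=s-\alpha_j$. Every other cycle
shares exactly two arcs with the $i$th quad, so $B_i=s+\beta_i$. In particular,
$s$ lies in the range of summation.

Conversely, take $s$ in that range and define $\alpha,\beta$ as in the
statement. An arc lies on two quads $i,i'$, and on the triangles that miss the
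two nodes $j,j'$ not on it. The number of cycles along it is
\[
\beta_i+\beta_{i'}+\alpha_j+\alpha_{j'}=B_i+B_{i'}-A_j-A_{j'},
\]
and the right side is its label. \qed

\subsection{The size of a summand}
Up to sign, each of $\Delta_u$, $\theta(a,b,c)$ and the summands of \eqref{tet}
is a ratio of quantized factorials. In each case let $\rho$ denote that ratio
with every $[n]!$ replaced by $(q;q)_n$, divided by $1-q$.

\begin{prop}\label{size}
We have $\Delta_u=(-t^{-2})^u\rho$ and $\theta(a,b,c)=(-t^{-2})^A\rho$. The
summand of \eqref{tet} with decomposition $(\alpha,\beta)$ equals
\[
(-t^{-2})^s\,t^{2(\beta_1\beta_2+\beta_1\beta_3+\beta_2\beta_3)}\rho.
\]
\end{prop}

\proof Apply \eqref{fact}. In each ratio the arguments in the numerator add up
to one more than those in the denominator, which accounts for the factor
$1/(1-q)$. The exponent of $t$ is the sum of $n(n-1)$ over the arguments in the
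denominator, minus the same sum over the numerator. For $\Delta_u$ this is
$-2u$. For $\theta$ it is $A(A-1)-(A+1)A=-2A$.

For a summand of \eqref{tet}, write $(s+1)s=s(s-1)+2s$. Apart from the
resulting $-2s$, each term $n(n-1)$ counts ordered pairs among the $s$ cycles.
The denominator counts the pairs that share a given arc and the pairs of a given
type. The numerator counts the pairs that share a given corner, and then all
pairs. So each ordered pair contributes as follows.
\begin{center}
\begin{tabular}{l|cccc|c}
 & arcs & type & corners & all & total\\ \hline
two copies of a cycle of length $l$ & $l$ & $1$ & $-l$ & $-1$ & $0$\\
different triangles & $1$ & $0$ & $0$ & $-1$ & $0$\\
a triangle and a quad & $2$ & $0$ & $-1$ & $-1$ & $0$\\
different quads & $2$ & $0$ & $0$ & $-1$ & $1$
\end{tabular}
\end{center}
There are $2(\beta_1\beta_2+\beta_1\beta_3+\beta_2\beta_3)$ ordered pairs of the
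last kind. \qed

\section{States and Normal Surfaces}\label{states}
\subsection{The contribution of a state}

\begin{definition}
A {\bf state} over $F\in\cS(C)$ is a choice of decomposition of the labeled net
at each vertex of $S(C)$. A {\bf closed state} is defined in the same way,
starting from a coloring in which the annuli have color $0$ instead of $1$.
\end{definition}

Record either kind as a vector $x\in\N^d$ listing all its colors, strand numbers
and multiplicities $\alpha_{v,j},\beta_{v,i}$, and order these vectors
coordinatewise. Apart from the color of the annuli, the only conditions on the
coordinates are homogeneous linear equations. So a closed state can be added to
a vector of either kind, and subtracted from any that dominates it. Also, if
$x\geq h$ are states then $x-h$ is a closed state. When $C=\emptyset$ the two
kinds coincide, and they are the solutions in $\N$ of the matching equations of
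$T$, with no restriction on the quads.

Let $A_e=(a_e+b_e+c_e)/2$, and let $s_v$ be the number of cycles at $v$. Define
\begin{align*}
\chi(x)&=\sum_f\chi(f)u_f-\sum_e\chi(e)A_e+\sum_vs_v,\\
\delta(x)&=\sum_v(\beta_{v,1}\beta_{v,2}+\beta_{v,1}\beta_{v,3}
+\beta_{v,2}\beta_{v,3}),\\
Q(x)&=2\delta(x)-2\chi(x).
\end{align*}
Since $\chi$ is linear and $\delta$ is a quadratic form with nonnegative
coefficients,
\begin{equation}\label{super}
Q(x+x')\geq Q(x)+Q(x').
\end{equation}

Multiply out the tetrahedral coefficients in \eqref{E}. By Propositions
\ref{cycles} and \ref{size},
\begin{equation}\label{w}
E(F)=\sum_{x\text{ over }F}w(x),\qquad
w(x)=(-t^{-2})^{\chi(x)}\,t^{2\delta(x)}R(x).
\end{equation}
Here $R(x)$ is a fixed power of $1-q$ times a fixed number of factors
$(q;q)_n^{\pm1}$, and each index $n$ is a sum of coordinates of $x$, possibly
plus one. In particular, $0<R(x)\leq K$ for a constant $K$ independent of $x$.

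\begin{prop}\label{closed}
The closed states of $S(C)$ correspond to those of $S$ by a bijection that
preserves addition, $\chi$ and $\delta$.
\end{prop}

\proof When the annuli have color $0$, admissibility forces the colors on the
two sides of an attaching curve to agree. So the coloring is just an admissible
coloring of $S$. At a new vertex $v$ some arc of the net has label $0$. Deleting
that arc leaves a theta graph, whose three cycles are two triangles and one
quad. The decomposition at $v$ therefore exists and is unique: its
multiplicities are the strand numbers at a node of the theta graph. It adds
nothing to $\delta$.

Moreover, $s_v$ is half the sum of the labels at that node. So $s_v=A_e$ if $v$
lies on an edge $e$ of $S$, and $s_v=u_f$ if $v$ lies in a face $f$ of $S$. A
new edge $e$ in a face $f$ of $S$ has $A_e=u_f$. Thus the weights $u_f,A_e,s_v$
are constant on each open cell of $S$. Now $\chi(x)$ is the weighted sum of the
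compactly supported Euler characteristics of the faces, edges and vertices, and
such a sum is unchanged by subdivision. \qed

Let $\partial$ be the closed state corresponding to the vertex link. At each
vertex of $S$ it has one copy of each triangle and no quads. It gives every
inner face the color $2$, and $\chi(\partial)=\chi(\partial M)=2\chi(M)$. Call
a closed state {\em irreducible} if it is minimal among the nonzero closed
states. Every closed state is a sum of irreducible ones.

\begin{prop}\label{irred}
If $g\neq\partial$ is an irreducible closed state, then $\delta(g)>0$ or
$\chi(g)<0$.
\end{prop}

\proof By Proposition \ref{closed} we may take $C=\emptyset$. If $\delta(g)=0$
then each tetrahedron has at most one type of quad, so $g$ is the coordinate
vector of a normal surface \cite{Ma}. The triangulation cuts this surface into
$\sum u_f$ vertices, $\sum A_e$ edges and $\sum s_v$ disks, so its Euler
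characteristic is $\chi(g)$. It is connected because $g$ is irreducible.
Efficiency gives $\chi(g)<0$. \qed

\subsection{Summing Over Reduced States}
A state $x$ is {\em reduced} if $x\geq\partial$ fails. Let $X$ be the set of
reduced states. Every state is $x+k\partial$ for a unique $x\in X$ and
$k\in\N$.

\begin{prop}\label{summable}
The series $\sum_{x\in X}t^{Q(x)}$ converges.
\end{prop}

\proof By Dickson's lemma \cite{Di}, any subset of $\N^d$ has only finitely many
minimal elements. Let $h_1,\dots,h_p$ be the minimal states, and let
$g_1,\dots,g_l$ be the irreducible closed states other than $\partial$. A state
$x$ dominates some $h_a$, and $x-h_a$ is a sum of irreducible closed states. If
$x$ is reduced then $\partial$ is not among them, so $x=h_a+\sum_in_ig_i$ with
$n_i\in\N$. By \eqref{super},
\[
\sum_{x\in X}t^{Q(x)}\leq\sum_{a=1}^pt^{Q(h_a)}\,
\prod_{i=1}^l\ \sum_{n=0}^\infty t^{2n^2\delta(g_i)-2n\chi(g_i)}.
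\]
Each series on the right converges by Proposition \ref{irred}. \qed

For $x\in X$ put $w_k(x)=t^{4k\chi(M)}w(x+k\partial)$. Since
$\chi(\partial)=2\chi(M)$, formula \eqref{w} gives
\[
w_k(x)=(-t^{-2})^{\chi(x)}\,t^{2\delta(x+k\partial)}R(x+k\partial).
\]
The integer $\delta(x+k\partial)$ is nondecreasing in $k$, and so is each index
$n$ in $R(x+k\partial)$. Therefore
\begin{equation}\label{ray}
|w_k(x)|\leq Kt^{Q(x)},\qquad\text{and}\qquad
w_\infty(x)=\lim_{k\to\infty}w_k(x)\ \text{ exists.}
\end{equation}

It remains to collect the states according to their colorings. For
$F\in\cS_0(C)$ put $e_k(F)=t^{4k\chi(M)}E(F+k\partial M)$.

\begin{prop}\label{dom}
Suppose $\chi(M)\geq0$. There is a summable function $G$ on $\cS_0(C)$ such that
$|e_k(F)|\leq G(F)$ for all $k$ and $F$, and the limit
$E_\infty(F)=\lim_{k\to\infty}e_k(F)$ exists.
\end{prop}

\proof Let $X(F)$ be the set of reduced states $x$ that lie over
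$F+j\partial M$ for some $j=j(x)\in\N$. These sets partition $X$. The states
over $F+k\partial M$ are the $x+(k-j(x))\partial$ with $x\in X(F)$ and
$j(x)\leq k$. Hence
\[
e_k(F)=\sum_{x\in X(F),\ j(x)\leq k}t^{4j(x)\chi(M)}\,w_{k-j(x)}(x).
\]
By \eqref{ray} the term indexed by $x$ is at most $Kt^{Q(x)}$ in absolute value.
Take $G(F)=K\sum_{x\in X(F)}t^{Q(x)}$, which is summable by Proposition
\ref{summable}. Dominated convergence gives the limit
\begin{equation}\label{Einf}
E_\infty(F)=\sum_{x\in X(F)}t^{4j(x)\chi(M)}\,w_\infty(x),
\end{equation}
and completes the proof. \qed

In particular, for $\chi(M)\geq 0$ the quantity $Z_\infty(M)$ of \cite{FK}
exists, and it is given by an absolutely convergent series:
\[
Z_\infty(M)=\lim_{k\to\infty}\sum_{F\in\cS_0(C)}e_k(F)
=\sum_{F\in\cS_0(C)}E_\infty(F).
\]

\begin{remark}\rm
When $C=\emptyset$, adding $\partial$ fixes the $\beta_{v,i}$ and increases every
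other index in $R$. Since $S$ has twice as many edges as vertices, counting the
factors gives
\begin{equation}\label{explicit}
w_\infty(x)=\frac{(-1)^{\chi(x)}\,t^{Q(x)}}{(1-q)^{\chi(M)}}\prod_v
\frac{(q;q)_\infty}
{(q;q)_{\beta_{v,1}}(q;q)_{\beta_{v,2}}(q;q)_{\beta_{v,3}}}.
\end{equation}
\end{remark}

\section{The Invariant Sums}\label{sums}
We can now prove the theorem of \cite{FK}, with its constants corrected. Recall
that $M$ is compact with non-empty connected boundary, that its triangulation is
efficient, and that $C$ is any system of disjoint simple closed curves in
$\partial M$.

\begin{theorem}\label{main}
Let $\cS(C)^N$ be the set of $F\in\cS(C)$ with $|F|\leq N$.
\begin{itemize}
\item[{\bf(i)}] If $\chi(M)<0$, then $\sum_{F\in\cS(C)}E(F)$ converges
absolutely.
\item[{\bf(ii)}] If $\chi(M)=0$, then
\[
\lim_{N\to\infty}\frac1N\sum_{F\in\cS(C)^N}E(F)=\frac12Z_\infty(M)
=\frac12\sum_{F\in\cS_0(C)}E_\infty(F).
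\]
\item[{\bf(iii)}] If $\chi(M)=1$, and $m(F)$ is $|F|$ rounded up to an even
integer, then
\[
\lim_{N\to\infty}t^{4N}\sum_{F\in\cS(C)^{2N}}E(F)
=\frac1{1-q}\sum_{F\in\cS_0(C)}t^{2m(F)}E_\infty(F).
\]
\end{itemize}
The series on the right in {\bf(ii)} and {\bf(iii)} converge absolutely.
\end{theorem}

\proof The last assertion holds because $|E_\infty(F)|\leq G(F)$.
\begin{itemize}
\item[{\bf(i)}] By \eqref{w}, \eqref{ray} and Proposition \ref{summable},
\[
\sum_{F\in\cS(C)}|E(F)|\leq\sum_{x\in X}\sum_{k=0}^\infty|w(x+k\partial)|
\leq K\sum_{x\in X}t^{Q(x)}\sum_{k=0}^\infty t^{-4k\chi(M)}<\infty.
\]

\item[{\bf(ii)}] Since $|F+k\partial M|=|F|+2k$,
\[
\frac1N\sum_{F\in\cS(C)^N}E(F)=\sum_{F\in\cS_0(C)}
\Bigg(\frac1N\sum_{0\leq k\leq(N-|F|)/2}e_k(F)\Bigg).
\]
The expression in parentheses is bounded by $G(F)$ for $N\geq2$. It tends to
$\frac12E_\infty(F)$, because averages of a convergent sequence have the same
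limit. Apply dominated convergence.

\item[{\bf(iii)}] The coloring $F+k\partial M$ lies in $\cS(C)^{2N}$ exactly
when $i=N-m(F)/2-k$ is nonnegative. So
\[
t^{4N}\sum_{F\in\cS(C)^{2N}}E(F)=\sum_{F\in\cS_0(C)}\ \sum_{0\leq i\leq N-m(F)/2}
t^{2m(F)}q^i\,e_{N-m(F)/2-i}(F).
\]
The term indexed by $(F,i)$ is bounded by $q^iG(F)$ and tends to
$t^{2m(F)}q^iE_\infty(F)$. Apply dominated convergence and sum over $i$. \qed
\end{itemize}

\begin{remark}\label{constants}\rm
The arXiv version of \cite{FK} omits the factor $\frac12$ in {\bf(ii)}. In
{\bf(iii)} it has $t^{8N}$ and $t^{4m(F)}$ in place of $t^{4N}$ and $t^{2m(F)}$.
Theorem \ref{main} shows that the limits printed there exist, the second being
$0$, and that the series printed there converge absolutely. To see that the
printed equalities fail, it suffices to find examples in which those series are
nonzero.

Let $C=\emptyset$, and suppose every edge of $T$ has valence $r$. The labels of
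all the nets add up to $\sigma=r\sum u_f$. If $b(x)$ is the total number of
quads in $x$, then $\sum A_e=\sigma/2$ and $3\sum s_v+b(x)=\sigma$. Hence
\[
\chi(x)=\Big(1-\frac r6\Big)\sum_fu_f-\frac{b(x)}3.
\]
A state with no quads is a multiple of $\partial$, so $b(x)>0$ for every nonzero
$x\in X$.

The two-tetrahedron triangulation of the figure-eight knot exterior has $r=6$.
So it is efficient, and $Q(x)>0$ for nonzero $x\in X$. By \eqref{Einf},
\eqref{explicit} and dominated convergence, $Z_\infty(M)\to1$ as $t\to0$.

Next take one tetrahedron $0123$, and glue face $012$ to $123$ and face $013$ to
$230$. This is an ideal triangulation of the punctured lens space $L(5,2)$, with
two edges and $r=3$. If the two colors are $u$ and $u'$, the $B_i$ are $u+u'$,
$(3u+u')/2$ and $(u+3u')/2$. For a normal surface two of the $\beta_i$ vanish,
so two of the $B_i$ agree. Then $u=u'$ and all three $\beta_i$ vanish, so the
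triangulation is efficient. For $x\in X(F)$ we have $u,u'\leq m(F)+2j(x)$, and
therefore
\[
4m(F)+4j(x)+Q(x)\geq\tfrac23\,b(x).
\]
As before, it follows that $\sum_Ft^{4m(F)}E_\infty(F)\to1$ as $t\to0$. So both
printed equalities fail for small $t$.
\end{remark}

\begin{remark}\label{needed}\rm
Part {\bf(i)} needs all of Definition \ref{eff}, whether or not $M$ is
orientable. Let $C=\emptyset$, and let $x$ be the state of a non-empty normal
surface with $\chi(x)\geq0$. Each $s_v$ is as large as the coloring of $nx$
allows, because some $\beta_{v,i}$ is zero. Any other state over that coloring
is obtained by lowering the $s_v$, and each step raises $Q$ by at least $2$.
Since $R\to1$ uniformly as $t\to0$, for small $t$ the contribution of the
coloring has absolute value at least $\frac12t^{-2n\chi(x)}\geq\frac12$ for
every $n$. So the series in {\bf(i)} diverges.
\end{remark}

\end{document}
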